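\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{euscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Cs}{\ensuremath{\mathscr{C}}}
\newcommand{\Ds}{\ensuremath{\mathscr{D}}}
\newcommand{\Gs}{\ensuremath{\mathscr{G}}}
\newcommand{\Js}{\ensuremath{\mathscr{J}}}
\newcommand{\Jord}{\leqslant_{\mathscr{J}}}
\newcommand{\pol}[1]{\ensuremath{\textup{Pol}(#1)}}
\newcommand{\bpol}[1]{\ensuremath{\textup{BPol}(#1)}}
\newcommand{\inv}{^{-1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\nat}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dot-depth three, by a minimal counterexample}
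\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place and Zeitoun characterized the Boolean polynomial closure \bpol{\Cs} of an
arbitrary prevariety \Cs\ by two equations. They deduced that, from level two of
a concatenation hierarchy onwards, membership reduces to covering one level
below, and hence that dot-depth three is decidable.

We give a short and self-contained proof of the characterization and of the
reduction, both in full generality. Instead of constructing covers of languages,
we examine one extremal counterexample.
\end{abstract}
\maketitle

\section{Introduction}

\noindent\textbf{Context.}
Sch\"utzenberger's theorem~\cite{Sch65} tells us which regular languages can be
written with Boolean operations and concatenation alone. The \emph{dot-depth} of
Cohen and Brzozowski~\cite{CB71} counts how often these two kinds of operations
must alternate. It matches quantifier alternation in first-order
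logic~\cite{Tho82}. It is also the first example of a \emph{concatenation
hierarchy}, a sequence of classes $\Cs$, $\bpol{\Cs}$, $\bpol{\bpol{\Cs}},\dots$
obtained by iterating Boolean polynomial closure. The central question about
such a hierarchy is whether membership in each level can be decided.

\smallskip\noindent\textbf{State of the art.}
Level one was settled by Simon~\cite{Sim75} for the Straubing-Th\'erien hierarchy
and by Knast~\cite{Kna83} for the dot-depth. Place and Zeitoun settled level
two~\cite{PZ19b} and then level three~\cite{PZ24}. The last result comes from a
general theorem, which describes \bpol{\Cs} by two equations for every
prevariety~\Cs.

The difficulty is to show that these equations are sufficient. In~\cite{PZ24},
this is done by constructing a cover of $A^*$ with languages of \bpol{\Cs}. The
construction rests on a well quasi-order on ``patterns'', established by a
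minimal bad sequence argument. It has two nested inductions, one on \Js-classes
and one on contexts. The maximal \Js-class is treated separately, and the others
require a change of alphabet and a power monoid. It also imports the
characterization of \pol{\Cs}~\cite{PW97,PZ19a} and two concatenation principles
for covers~\cite{PZ21}. The recent long version~\cite{PZ26} reworks this proof.
According to the outline in its Sections~1 and~3, on which our comparison relies,
it keeps the overall design: a dedicated section constructs fine
\pol{\Cs}-covers, to which the concatenation principles are then applied.

\smallskip\noindent\textbf{Contributions.}
We prove the same theorem (Theorem~\ref{thm:main}) without constructing covers.
Suppose that two words which are hard to distinguish in \bpol{\Cs} take different
values in some context. We cut them into boundedly many matching factors and
exchange these one by one. Some exchange alters the value, and so gives another
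counterexample in a deeper context. If the first context was as deep as possible,
the second leads back to it. The equations rule this out.

Three choices make the argument short.
\begin{itemize}
\item We only ask that a factor be absorbed by the \emph{whole} prefix and the
\emph{whole} suffix around it. Such factors come from erasing the loops of a
path. Patterns, the well quasi-order, the new alphabet and the power monoid all
disappear.
\item We compare contexts by plain reachability, across all \Js-classes. One
extremal choice then replaces both inductions and the case distinction.
\item We read the first equation as a statement about \emph{weak inverses}. It
can then be applied directly, with no reformulation in terms of \pol{\Cs}-pairs.
\end{itemize}
We also shorten the proof of the second theorem of~\cite{PZ24}, which makes the
characterization effective when $\Cs=\bpol{\Ds}$ has decidable covering
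(Theorem~\ref{thm:two}). The original argument iterates long factorizations and
extracts idempotents from them. We cut two words once each and conjugate.

Several ingredients are borrowed, though we prove them all. The statements, the
triples used as contexts, the exchange of factors, stabilization
(Lemma~\ref{lem:stab}), the material of Section~\ref{sec:pairs} and both ``only
if'' directions come from~\cite{PZ24}. Lemma~\ref{lem:split}(3) is a version for
words of the concatenation principle of~\cite{PZ21}. Proposition~\ref{prop:pol}
is the harder half of the characterization of polynomial
closure~\cite{PW97,PZ19a}. We prove it by the induction familiar from
factorization forests~\cite{Sim90}, and it is our only use of Green's relations.
Finally, comparing factorizations of two equivalent words is how
Kl\'ima~\cite{Kli11} and Kufleitner and Lauser~\cite{KL12} treat level one, and
cycles in a finite graph of contexts are used to study Boolean closures
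in~\cite{BP12,PZ19b}.

\smallskip\noindent\textbf{Applications.}
Combined with the known covering algorithms, the two theorems give the
decidability results of~\cite{PZ24}: level three of the dot-depth and
Straubing-Th\'erien hierarchies, and level two over any basis of group languages
with decidable separation. These algorithms are quoted, as they are
in~\cite{PZ24}. They play no part in the proofs of the two theorems.

\smallskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:hiera} presents
the hierarchies and our tools on words, and Section~\ref{sec:pairs} the relations
that parameterize the equations. The two theorems are proved in
Sections~\ref{sec:gen} and~\ref{sec:two}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Words, classes and regular languages}

Throughout, $A$ is a finite alphabet and $\veps$ is the empty word. A
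\emph{prevariety} is a Boolean algebra of regular languages over $A$ that is
closed under the quotients $L\mapsto w\inv L$ and $L\mapsto Lw\inv$, for
$w\in A^*$.

All monoids except $A^*$ are finite, and $E(M)$ is the set of idempotents of $M$.
We denote by $\omega$ an integer, \emph{at least $2$}, such that $s^\omega$ is
idempotent for every element $s$ of the finitely many finite monoids under
discussion. We also use $\omega$ as an exponent on words. We write $s\Jord t$ if
$s\in MtM$. Then $s$ and $t$ are \emph{\Js-equivalent} if also $t\Jord s$, and
$t$ is \emph{strictly above} $s$ otherwise.

\begin{fact}\label{fct:green}
Let $s,t,g\in M$. If $t\Jord st$ and $stg=st$, then $tg=t$. If $t\Jord ts$ and
$gts=ts$, then $gt=t$.
\end{fact}

\begin{proof}
From $t=xsty$ we get $t=(xs)^\omega ty^\omega$, hence $t=(xs)^\omega t\in Mst$.
The first claim follows, and the second is symmetric.
\end{proof}

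A morphism $\eta:A^*\to N$ \emph{recognizes} the languages $\eta\inv(F)$ for
$F\subseteq N$. It \emph{refines} a morphism $\alpha:A^*\to M$ if
$\eta(u)=\eta(v)$ implies $\alpha(u)=\alpha(v)$.

\subsection{Membership, separation and covering}

Let \Cs\ be a prevariety. A language $L$ is \emph{\Cs-separable} from $L'$ if
some language of \Cs\ contains $L$ and is disjoint from $L'$. For a finite set
$\mathbf{L}$ of languages, $(L,\mathbf{L})$ is \emph{\Cs-coverable} if $L$ is
contained in a finite union of languages of \Cs, each disjoint from some member
of $\mathbf{L}$. Separability is the case $\mathbf{L}=\{L'\}$. The problems
\emph{\Cs-separation} and \emph{\Cs-covering} ask to decide these properties for
regular inputs, and \emph{\Cs-membership} asks whether a given regular language
is in~\Cs.

\subsection{\texorpdfstring{\Cs}{C}-morphisms}

A \emph{\Cs-morphism} is a surjective morphism $\eta:A^*\to N$ that recognizes
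only languages of \Cs. Each class of the syntactic congruence of a regular
language is a finite Boolean combination of its quotients. Hence, a regular
language is in \Cs\ if and only if its syntactic morphism is a \Cs-morphism.
Finitely many \Cs-morphisms are refined by a single one, namely their product
restricted to its image. In particular, finitely many languages of \Cs\ are
always recognized by a common \Cs-morphism.

\section{Concatenation hierarchies}\label{sec:hiera}

\subsection{Polynomial closure and Boolean closure}

A \emph{marked product} over \Cs\ is a language $L_0a_1L_1\cdots a_nL_n$ with
$n\geq0$, $L_i\in\Cs$ and $a_i\in A$. The finite unions of marked products form
the class \pol{\Cs}, and their Boolean combinations form \bpol{\Cs}.

We handle these classes through preorders on words. Fix a morphism
$\eta:A^*\to N$ and $k\in\nat$. A \emph{$k$-monomial} is a language
\[
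\eta\inv(d_0)\,a_1\,\eta\inv(d_1)\cdots a_n\,\eta\inv(d_n)
\qquad(n\leq k,\ d_i\in N,\ a_i\in A).
\]
We write $u\preceq_k v$ if every $k$-monomial containing $u$ contains $v$. In
other words, any marking of at most $k$ positions of $u$ can be
\emph{transferred} to $v$, preserving the marked letters and the $\eta$-images of
the gaps around them. We write $u\sim_k v$ if $u\preceq_k v$ and $v\preceq_k u$.

Clearly, $u\preceq_k v$ implies $\eta(u)=\eta(v)$, and $\preceq_k$ gets finer as
$k$ grows. It is compatible with concatenation, since the marks in the two
factors of a product can be transferred separately. As there are finitely many
$k$-monomials, $N_k=A^*/{\sim_k}$ is a finite monoid, on which $\preceq_k$
induces a partial order $\leq$ compatible with multiplication. We write
$\eta_k:A^*\to N_k$ for the quotient morphism.

\begin{lemma}\label{lem:bpol}
Let \Cs\ be a prevariety. Then \bpol{\Cs} is a prevariety. A surjective morphism
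is a \bpol{\Cs}-morphism if and only if it is refined by $\eta_k$ for some
\Cs-morphism $\eta$ and some $k$.
\end{lemma}

\begin{proof}
Each $\sim_k$-class is a Boolean combination of $k$-monomials, so it is in
\bpol{\Cs} when $\eta$ is a \Cs-morphism. Conversely, finitely many languages of
\bpol{\Cs} involve finitely many marked products. Let $\eta$ be a \Cs-morphism
recognizing all their factors $L_i$, and let $k$ bound their numbers of marked
letters. These products are unions of $k$-monomials, so $\eta_k$ recognizes the
given languages, and hence also their quotients. Both claims follow.
\end{proof}

The next lemma carries factorizations from one word to another.

\begin{lemma}\label{lem:split}
Fix a morphism $\eta:A^*\to N$ and $k,m\in\nat$. There is $\ell\geq k$ such that
the following hold for all $n\leq m$, all words $u,v,u_0,\dots,u_n$ and all
letters $a_1,\dots,a_n$.
\begin{enumerate}
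\item If $u=u_0a_1u_1\cdots a_nu_n$ and $u\preceq_\ell v$, then
$v=v_0a_1v_1\cdots a_nv_n$ with $u_i\preceq_k v_i$ for all $i$.
\item If $u=u_0\cdots u_n$ and $u\preceq_\ell v$, then $v=v_0\cdots v_n$ with
$u_i\preceq_k v_i$ for all $i$.
\item If $u=u_0a_1u_1\cdots a_nu_n$ and $u\sim_\ell v$, then
$u=u'_0a_1u'_1\cdots a_nu'_n$ and $v=v'_0a_1v'_1\cdots a_nv'_n$ with
$u_i\preceq_k u'_i\sim_k v'_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the number of $k$-monomials and $\ell=m+(m+1)hk$.

(1) Mark $a_1,\dots,a_n$ in $u$. For each $i$ and each $k$-monomial containing
$u_i$, also mark at most $k$ positions of $u_i$ witnessing this membership.
Transfer all these marks to $v$. The copies of $a_1,\dots,a_n$ cut $v$ into words
$v_i$, and the other marks show that $v_i$ lies in every $k$-monomial
containing~$u_i$.

(2) Apply (1), marking the first letter of each nonempty $u_i$ with $i\geq1$.
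Take $v_i=\veps$ for the other indices $i\geq 1$.

(3) Consider the factorizations $w_0a_1w_1\cdots a_nw_n$ of $u$ or of $v$ such
that $u_i\preceq_k w_i$ for all $i$. Choose one for which
$(\eta_k(w_0),\dots,\eta_k(w_n))$ is maximal in the componentwise order, and
carry it to the other word by (1). By maximality, corresponding factors are
$\sim_k$-equivalent.
\end{proof}

We obtain factorizations of bounded length by erasing loops. Let $\tau:A^*\to Q$
be a morphism. In a factorization $u=xwy$, we call the factor $w$ a \emph{loop}
if $\tau(xw)=\tau(x)$ and $\tau(wy)=\tau(y)$.

\begin{lemma}\label{lem:loops}
Let $u=w_1\cdots w_m$ be a product of words, called blocks. Then
$u=u_0b_1u_1\cdots b_nu_n$, where $n<|Q|^2$, each $b_i$ is a block and each $u_i$
is a (possibly empty) loop.
\end{lemma}

\begin{proof}
Label each cut $j\in\{0,\dots,m\}$ with
$(\tau(w_1\cdots w_j),\tau(w_{j+1}\cdots w_m))$. A factor between two cuts with
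equal labels is a loop. From cut $0$, jump to the last cut with the same label;
this reads $u_0$. Unless we are at cut $m$, read one block $b_1$, jump to the
last cut with the current label to read $u_1$, and so on. No label is used for
two jumps, so $n+1\leq|Q|^2$.
\end{proof}

We end with a known property of polynomial closure~\cite{PW97,PZ19a}, which
follows quickly from the two lemmas above.

\begin{proposition}\label{prop:pol}
Let $\eta:A^*\to N$ and $\tau:A^*\to Q$ be morphisms. Let $\sqsubseteq$ be a
preorder on $Q$, compatible with multiplication, such that
$\tau(u)\sqsubseteq\tau(uvu)$ whenever $\tau(u)\in E(Q)$ and $\eta(u)=\eta(v)$.
Then, for all large enough $k$, $u\preceq_k v$ implies
$\tau(u)\sqsubseteq\tau(v)$.
\end{proposition}

\begin{proof}
Applying the hypothesis to $u^\omega$ and $u^{\omega-1}v$, we get for all
$s,t\in Q$:
\begin{equation}\label{eq:insert}
\text{if $\eta(u)=\eta(v)$, $s\tau(u)=s$ and $\tau(u)t=t$, then
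$st\sqsubseteq s\tau(v)t$.}
\end{equation}
Say that $k$ \emph{suits} $u$ if $\tau(u)\sqsubseteq\tau(v)$ for all $v$ with
$u\preceq_k v$. Larger integers then suit $u$ too. By~\eqref{eq:insert},
$\eta(v)=1_N$ implies $1_Q\sqsubseteq\tau(v)$, so $1$ suits $\veps$ and every
letter. Given $q\in Q$, we find an integer that suits all words of $\tau\inv(q)$.
By induction, some $k\geq1$ suits all words whose image is strictly above~$q$.

Let $u\in\tau\inv(q)$ be nonempty. As long as possible, remove from it the
shortest nonempty prefix whose image is \Js-equivalent to $q$. Append what is
left to the last prefix removed. This cuts $u$ into blocks whose images are
\Js-equivalent to $q$. Each block has the form $waw'$, where $a\in A$ and each of
$w,w'$ is empty or has an image strictly above $q$. Thus, $k$ suits $w$, $a$
and~$w'$.

Write $u=u_0b_1u_1\cdots b_nu_n$ as in Lemma~\ref{lem:loops}, and put
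$b_0=b_{n+1}=\veps$. Since $u_i$ is a loop, Fact~\ref{fct:green} gives
$\tau(b_iu_i)=\tau(b_i)$ and $\tau(u_ib_{i+1})=\tau(b_{i+1})$ (for $b_0$ and
$b_{n+1}$, this is the definition of a loop). Take $\ell$ from
Lemma~\ref{lem:split} for $k$ and $m=4|Q|^2$, and let $u\preceq_\ell v$. Split
each $b_i$ into its three parts. Lemma~\ref{lem:split}(2) then gives
$v=v_0c_1v_1\cdots c_nv_n$ with $\eta(u_i)=\eta(v_i)$ and
$\tau(b_i)\sqsubseteq\tau(c_i)$. Inserting the words $v_i$ one at a time
with~\eqref{eq:insert}, we obtain
\[
\tau(u)=\tau(b_1\cdots b_n)\sqsubseteq\tau(v_0b_1v_1\cdots b_nv_n)
\sqsubseteq\tau(v).
\]
So $\ell$, which does not depend on $u$, suits $u$.
\end{proof}

\subsection{Concatenation hierarchies}

The hierarchy of \emph{basis} \Cs\ has levels $\textup{BPol}_0(\Cs)=\Cs$ and
$\textup{BPol}_{n+1}(\Cs)=\bpol{\textup{BPol}_n(\Cs)}$. A \emph{group prevariety}
is a prevariety \Gs\ whose languages are recognized by finite groups. We write
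$\Gs^+$ for the prevariety of all languages $L\cup\{\veps\}$ and
$L\setminus\{\veps\}$ with $L\in\Gs$. The Straubing-Th\'erien hierarchy has basis
$\textup{ST}=\{\emptyset,A^*\}$, and the dot-depth has basis
$\textup{DD}=\textup{ST}^+$. We need the following results only for
Corollary~\ref{cor:dd3}.

\begin{theorem}[Place and Zeitoun]\label{thm:cov}
Covering is decidable for $\textup{BPol}_2(\textup{ST})$ and
$\textup{BPol}_2(\textup{DD})$~\cite{PZ21}. It is decidable for \bpol{\Gs} and
\bpol{\Gs^+} whenever \Gs\ is a group prevariety with decidable
separation~\cite{PZ19c,PZ22}.
\end{theorem}

\section{\texorpdfstring{\Cs-pairs, \Cs-sets and \Cs-swaps}{C-pairs, C-sets and C-swaps}}
\label{sec:pairs}

Fix a prevariety \Cs\ and a morphism $\alpha:A^*\to M$. We call $(s,t)\in M^2$ a
\emph{\Cs-pair} if $\alpha\inv(s)$ is not \Cs-separable from $\alpha\inv(t)$. We
call $T\subseteq M$ a \emph{\Cs-set} if $(A^*,\{\alpha\inv(t)\mid t\in T\})$ is
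not \Cs-coverable. Both can be computed when \Cs-covering is decidable.

Let $\eta:A^*\to N$ be a morphism. An \emph{$\eta$-set} is a subset of
$\alpha(\eta\inv(d))$ for some $d\in N$, and $(s,t)$ is an \emph{$\eta$-pair} if
$\{s,t\}$ is an $\eta$-set. A tuple $(q,r,s,t,e,f)\in M^6$ is an
\emph{$\eta$-swap} if its entries have preimages $u_q,u_r,u_s,u_t,u_e,u_f$ under
$\alpha$ such that
\[
\eta(u_e),\eta(u_f)\in E(N),\qquad \eta(u_qu_fu_t)=\eta(u_e),\qquad
\eta(u_ru_eu_s)=\eta(u_f).
\]
It is a \emph{\Cs-swap} if it is an $\eta$-swap for every \Cs-morphism $\eta$.
Refining $\eta$ can only remove $\eta$-pairs, $\eta$-sets and $\eta$-swaps.

\begin{lemma}\label{lem:witness}
For every \Cs-morphism $\eta$, the \Cs-pairs, \Cs-sets and \Cs-swaps are
respectively $\eta$-pairs, $\eta$-sets and $\eta$-swaps. For some \Cs-morphism
$\eta$, the three converses hold as well.
\end{lemma}

\begin{proof}
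If $(s,t)$ is not an $\eta$-pair, then $\eta\inv(\eta(\alpha\inv(s)))$ separates
$\alpha\inv(s)$ from $\alpha\inv(t)$. If $T$ is not an $\eta$-set, the languages
$\eta\inv(d)$ show that it is not a \Cs-set. This proves the first claim.

Each pair, set or tuple that is not a \Cs-pair, \Cs-set or \Cs-swap is excluded
by some \Cs-morphism. For a pair or a set, take one that recognizes the separator
or the members of the cover. For a tuple, use the definition. A common refinement
of these finitely many \Cs-morphisms proves the second claim.
\end{proof}

We shall use the following computation on swaps twice.

\begin{fact}\label{fct:xy}
In a finite monoid, let $e,f$ be idempotents with $qft=e$ and $res=f$. Put
$x=eqfre$ and $y=esfte$. Then $x^ny^n=e$ for all $n\geq1$, and
$x^\omega=y^\omega=e$.
\end{fact}

\begin{proof}
We have $xy=eqf(res)fte=e(qft)e=e$ and $xe=x$, so $x^ny^n=e$ by induction. Hence,
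$x^\omega=x^\omega e=x^\omega x^\omega y^\omega=e$. The case of $y^\omega$ is
symmetric.
\end{proof}

\section{General characterization}\label{sec:gen}

The characterization involves two equations:
\begin{align}
(eset)^{\omega+1}&=(eset)^\omega\,et\,(eset)^\omega,\label{eq:pair}\\
(eqfre)^\omega(esfte)^\omega&=(eqfre)^\omega\,qft\,(esfte)^\omega.\label{eq:swap}
\end{align}

\begin{theorem}[Place and Zeitoun~\cite{PZ24}]\label{thm:main}
Let \Cs\ be a prevariety. A surjective morphism $\alpha:A^*\to M$ is a
\bpol{\Cs}-morphism if and only if both of the following hold.
\begin{enumerate}
\item[(a)] Equation~\eqref{eq:pair} holds for all \Cs-pairs $(e,s)$ with
$e\in E(M)$ and all $t\in M$.
\item[(b)] Equation~\eqref{eq:swap} holds for all \Cs-swaps $(q,r,s,t,e,f)$ with
$e,f\in E(M)$.
\end{enumerate}
\end{theorem}

In both directions, we work with a surjective morphism $\tau:A^*\to Q$ that
refines $\alpha$ and a \Cs-morphism $\eta:A^*\to N$. We then write
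$[\cdot]:Q\to N$ for the morphism defined by $[\tau(w)]=\eta(w)$. Conditions (a)
and (b) have the following counterparts in $Q$.
\begin{enumerate}
\item[(A)] Equation~\eqref{eq:pair} holds for all $e\in E(Q)$ and $s,t\in Q$ with
$[s]=[e]$.
\item[(B)] Equation~\eqref{eq:swap} holds for all $e,f\in E(Q)$ and
$q,r,s,t\in Q$ with $[qft]=[e]$ and $[res]=[f]$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}: ``only if'' direction}

Lemma~\ref{lem:bpol} gives a \Cs-morphism $\eta$ and $k\in\nat$ such that
$\eta_k$ refines $\alpha$. Take $\tau=\eta_k$, so that $Q$ is the ordered monoid
$N_k$. We claim that
\begin{equation}\label{eq:ineq}
e\leq ese\quad\text{for all $e\in E(Q)$ and $s\in Q$ with $[s]=[e]$.}
\end{equation}
Write $e=\tau(u)$ and $s=\tau(v)$. A $k$-monomial containing $u$ contains
$u^{k+1}$, as $u\sim_k u^{k+1}$. The marks witnessing this miss one copy of $u$.
Replacing that copy by $uvu$, which has the same $\eta$-image, gives a word of
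the monomial with $\tau$-image $ese$. This proves~\eqref{eq:ineq}.

For (A), put $x=eset$. Since $[x^{\omega-1}et]=[x^\omega]$, two applications
of~\eqref{eq:ineq} give
\[
x^{\omega+1}\leq x\,x^\omega(x^{\omega-1}et)x^\omega=x^\omega\,et\,x^\omega
\leq x^\omega\,eset\,x^\omega=x^{\omega+1}.
\]
For (B), put $x=eqfre$, $y=esfte$ and $z=rx^{\omega-1}y^{\omega-1}s$.
Fact~\ref{fct:xy}, applied in $N$, yields $[z]=[res]=[f]$. Two applications
of~\eqref{eq:ineq} give
\[
x^\omega y^\omega\leq x^\omega\,qft\,y^\omega\leq x^\omega\,qfzft\,y^\omega
=x^{2\omega}y^{2\omega}=x^\omega y^\omega.
\]

It remains to pass from $Q$ to $M$. Let $(e,s)$ be a \Cs-pair with $e\in E(M)$.
By Lemma~\ref{lem:witness}, $e=\alpha(u)$ and $s=\alpha(v)$ with
$\eta(u)=\eta(v)$. Condition (A) applies to $\tau(u^\omega)$ and
$\tau(u^{\omega-1}v)$, whose images in $M$ are $e$ and $es$. This gives (a). Now
take a \Cs-swap with $e,f\in E(M)$, and words showing that it is an $\eta$-swap.
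Replacing $u_e,u_f$ by $u_e^\omega,u_f^\omega$ preserves their images under
$\alpha$ and $\eta$, and makes their images in $Q$ idempotent. Then (B)
gives~(b).

\subsection{Proof of Theorem~\ref{thm:main}: ``if'' direction, preliminaries}

Assume (a) and (b). Let $\eta:A^*\to N$ be given by the second claim of
Lemma~\ref{lem:witness}. Put $\tau(w)=(\eta(w),\alpha(w))$ and
$Q=\tau(A^*)\subseteq N\times M$. Then (A) and (B) hold. On the $M$-component,
they follow from (a), (b) and the choice of $\eta$. On the $N$-component, they
follow from $[eset]=[et]$ and $[qft]=[e]$, respectively. By Lemma~\ref{lem:bpol},
it suffices to show that $\eta_k$ refines $\tau$ for some $k$.

Each of (A) and (B) is used in one lemma. An element $c\in Q$ is a \emph{weak
inverse} of $x\in Q$ if $cxc=c$. We write $x\sqsubseteq y$ if every weak inverse
of $y$ is a weak inverse of $x$.

\begin{lemma}\label{lem:weak}
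For all large enough $k$, $u\preceq_k v$ implies $\tau(u)\sqsubseteq\tau(v)$.
\end{lemma}

\begin{proof}
We check that the preorder $\sqsubseteq$ satisfies the hypotheses of
Proposition~\ref{prop:pol}. Let $x\sqsubseteq y$ and $czyc=c$. Then $cz$ is a
weak inverse of $y$, so $czxcz=cz$. Multiplying by $yc$ on the right gives
$czxc=c$. Hence $zx\sqsubseteq zy$, and symmetrically $xz\sqsubseteq yz$.

Now let $e\in E(Q)$, $[s]=[e]$ and $c(ese)c=c$. Then $esec$ is idempotent, so (A)
with $t=c$ reads $esec=(esec)\,ec\,(esec)$. Multiplying by $c$ on the left gives
$c=cec$. Hence $e\sqsubseteq ese$.
\end{proof}

A \emph{context} is a triple $(p_1,d,p_2)\in Q\times N\times Q$. It describes a
hole between $p_1$ and $p_2$, to be filled by a word of $\eta$-image $d$. An
element $x\in Q$ \emph{stabilizes} this context if $[x]=d$ and there are
$e\in E(Q)$ and $x_1,x_2,c_1,c_2\in Q$ such that
\[
x=x_1ex_2,\qquad p_1x_1ec_1=p_1,\qquad c_2ex_2p_2=p_2,\qquad [c_1]\,d\,[c_2]=[e].
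\]

\begin{lemma}\label{lem:stab}
If $x$ and $y$ both stabilize $(p_1,d,p_2)$, then $p_1xp_2=p_1yp_2$.
\end{lemma}

\begin{proof}
Let $e,x_1,x_2,c_1,c_2$ be witnesses for $x$, and $f,y_1,y_2,c'_1,c'_2$ be
witnesses for $y$. Put
\[
q=c_1y_1,\qquad r=c'_1x_1,\qquad s=x_2c'_2,\qquad t=y_2c_2.
\]
Then $[qft]=[c_1]d[c_2]=[e]$ and $[res]=[c'_1]d[c'_2]=[f]$, so~\eqref{eq:swap}
holds by (B). Moreover, $p_1x_1e\cdot eqfre=p_1x_1e$ and
$esfte\cdot ex_2p_2=ex_2p_2$. Multiplying~\eqref{eq:swap} by $p_1x_1e$ on the
left and by $ex_2p_2$ on the right therefore gives
\[
p_1xp_2=(p_1x_1ec_1)\,y_1fy_2\,(c_2ex_2p_2)=p_1yp_2.\qedhere
\]
\end{proof}

\subsection{Proof: main argument}

A \emph{$k$-conflict} for a context $(p_1,d,p_2)$ is a pair of words $(u,v)$ such
that
\[
u\sim_k v,\qquad \eta(u)=\eta(v)=d,\qquad p_1\tau(u)p_2\neq p_1\tau(v)p_2.
\]
Let $B_k$ be the set of contexts that have a $k$-conflict. These finite sets
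decrease with $k$. Fix $k$ large enough for Lemma~\ref{lem:weak} and such that
$B_\ell=B_k$ for all $\ell\geq k$. We show that $B_k$ is empty. For the contexts
$(1_Q,d,1_Q)$, this says that $\eta_k$ refines $\tau$, as required.

We define a reflexive and transitive relation on contexts, \emph{reachability},
by
\[
(p_1,d,p_2)\to(p_1s_1,d',s_2p_2)\quad\text{whenever $s_1,s_2\in Q$ and
$d=[s_1]\,d'\,[s_2]$.}
\]
Suppose that $B_k\neq\emptyset$. Choose $\theta=(p_1,d,p_2)\in B_k$ from which
the fewest contexts are reachable. If $\theta\to\theta'$ and $\theta'\in B_k$,
then $\theta$ and $\theta'$ reach the same contexts, and so $\theta'\to\theta$.

Take $\ell$ from Lemma~\ref{lem:split} for $k$ and $m=|Q|^2$. Since $B_\ell=B_k$,
there is an $\ell$-conflict $(u,v)$ for $\theta$. We prove that $\tau(u)$
stabilizes $\theta$. As $(v,u)$ is also an $\ell$-conflict, the same then holds
for $\tau(v)$. This contradicts Lemma~\ref{lem:stab}.

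\smallskip\noindent\textbf{Finding a deeper conflict.}
Lemma~\ref{lem:loops}, with letters as blocks, gives $u=u_0a_1u_1\cdots a_nu_n$
where $n<|Q|^2$ and every $u_j$ is a loop. Lemma~\ref{lem:split}(3) then gives
\[
u=u'_0a_1u'_1\cdots a_nu'_n,\qquad v=v'_0a_1v'_1\cdots a_nv'_n,\qquad
u_j\preceq_k u'_j\sim_k v'_j\ \text{ for all $j$.}
\]
Turn $v$ into $u$ by replacing $v'_j$ with $u'_j$ for $j=0,\dots,n$ in this
order. Some step, say step $i$, changes the value $p_1\tau(w)p_2$ of the current
word $w$. Put $g=\tau(u_i)$ and
\begin{align*}
x_1&=\tau(u_0a_1\cdots u_{i-1}a_i), & x_2&=\tau(a_{i+1}u_{i+1}\cdots a_nu_n),\\
s_1&=\tau(u'_0a_1\cdots u'_{i-1}a_i), & s_2&=\tau(a_{i+1}v'_{i+1}\cdots a_nv'_n).
\end{align*}
By the choice of $i$, the pair $(u'_i,v'_i)$ is a $k$-conflict for
$\theta'=(p_1s_1,[g],s_2p_2)$. Since $\preceq_k$ is compatible with
concatenation, we have $[x_j]=[s_j]$ for $j=1,2$, and $x_j\sqsubseteq s_j$ by
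Lemma~\ref{lem:weak}. In particular, $d=[x_1gx_2]=[s_1][g][s_2]$, so
$\theta\to\theta'$.

\smallskip\noindent\textbf{Coming back.}
By the choice of $\theta$, we get $\theta'\to\theta$. So there are $t_1,t_2\in Q$
such that
\begin{equation}\label{eq:back}
p_1s_1t_1=p_1,\qquad t_2s_2p_2=p_2,\qquad [t_1]\,d\,[t_2]=[g].
\end{equation}
It follows that $d=[s_1t_1]\,d\,[t_2s_2]$. Hence,~\eqref{eq:back} remains true if
we replace $t_1$ by $t_1(s_1t_1)^{2\omega-1}$ and $t_2$ by
$(t_2s_2)^{2\omega-1}t_2$. After this replacement, $t_j$ is a weak inverse of
$s_j$, and therefore of $x_j$. Thus,
\[
p_1x_1t_1=p_1s_1(t_1x_1t_1)=p_1s_1t_1=p_1,\qquad
t_2x_2p_2=(t_2x_2t_2)s_2p_2=t_2s_2p_2=p_2.
\]
Finally, $x_1g=x_1$ and $gx_2=x_2$ because $u_i$ is a loop. With $e=g^\omega$,
$c_1=g^{\omega-1}t_1$ and $c_2=t_2$, we get
\[
\tau(u)=x_1ex_2,\qquad p_1x_1ec_1=p_1,\qquad c_2ex_2p_2=p_2,\qquad
[c_1]\,d\,[c_2]=[g]^{\omega}=[e].
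\]
So $\tau(u)$ stabilizes $\theta$, and Theorem~\ref{thm:main} is proved.\qed

\section{Full levels from two onwards}\label{sec:two}

When \Cs\ is a nonzero level of a hierarchy, swaps can be traded for sets.

\begin{proposition}[\cite{PZ24}]\label{prop:sets}
Let $\Cs=\bpol{\Ds}$ for a prevariety \Ds, and let $\alpha:A^*\to M$ be a
surjective morphism. Condition \textup{(b)} of Theorem~\ref{thm:main} is
equivalent to the following one.
\begin{enumerate}
\item[(c)] Equation~\eqref{eq:swap} holds whenever $\{q,r,s,t,e,f\}$ is a \Cs-set
and $e,f\in E(M)$.
\end{enumerate}
\end{proposition}

We first draw the consequences. Together with Theorem~\ref{thm:main}, the
proposition gives the second characterization.

\begin{theorem}[\cite{PZ24}]\label{thm:two}
Let $\Cs=\bpol{\Ds}$ for a prevariety \Ds. A surjective morphism is a
\bpol{\Cs}-morphism if and only if it satisfies \textup{(a)} and \textup{(c)}.
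\end{theorem}

An algorithm for \Cs-covering lets us test (a) and (c) on the syntactic morphism
of a regular language. So \bpol{\Cs}-membership reduces to \Cs-covering for such
classes \Cs, and Theorem~\ref{thm:cov} applies.

\begin{corollary}[\cite{PZ24}]\label{cor:dd3}
Membership is decidable for $\textup{BPol}_3(\textup{ST})$ and
$\textup{BPol}_3(\textup{DD})$. It is decidable for $\textup{BPol}_2(\Gs)$ and
$\textup{BPol}_2(\Gs^+)$ whenever \Gs\ is a group prevariety with decidable
separation.
\end{corollary}

\subsection{Proposition~\ref{prop:sets}: ``only if'' direction}

Here \Cs\ may be any prevariety. Assume (b), and let $\{q,r,s,t,e,f\}$ be a
\Cs-set with $e,f\in E(M)$. Given a \Cs-morphism $\eta$, Lemma~\ref{lem:witness}
provides preimages $u_q,\dots,u_f$ with a common $\eta$-image $d$. The six words
\[
u_qu_f^{\omega-1},\quad u_ru_e^{\omega-1},\quad u_e^{\omega-1}u_s,\quad
u_f^{\omega-1}u_t,\quad u_e^\omega,\quad u_f^\omega
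\]
all have $\eta$-image $d^\omega$, so $(qf,re,es,ft,e,f)$ is an $\eta$-swap. As
$\eta$ is arbitrary, it is a \Cs-swap. It yields the same instance
of~\eqref{eq:swap} as $(q,r,s,t,e,f)$, which proves (c).

\subsection{Proposition~\ref{prop:sets}: ``if'' direction}

Assume (c). Lemmas~\ref{lem:witness} and~\ref{lem:bpol} give a \Ds-morphism
$\eta$ and $k\in\nat$ such that every $\eta_k$-set is a \Cs-set. Take $\ell$ from
Lemma~\ref{lem:split} for $k$ and $m=1$.

Consider a \Cs-swap whose last two entries are idempotent. Since $\eta_\ell$ is a
\Cs-morphism, it is an $\eta_\ell$-swap. From now on, $q,r,s,t,e,f$ denote
\emph{words} that witness this. Thus, $e$ and $f$ have idempotent images under
both $\alpha$ and $\eta_\ell$, and we have $qft\sim_\ell e$ and $res\sim_\ell f$.
We must show that the two sides of~\eqref{eq:swap} have the same image under
$\alpha$.

\smallskip\noindent\textbf{Normalizing.}
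Replace $q,r,s,t$ simultaneously by
\[
eqf,\qquad fr(eqfre)^{\omega-1},\qquad (esfte)^{\omega-1}sf,\qquad fte.
\]
Neither side of~\eqref{eq:swap} changes its image under $\alpha$. By
Fact~\ref{fct:xy} in $N_\ell$, the new words satisfy
$qt\sim_\ell qr\sim_\ell st\sim_\ell e$ and $rs\sim_\ell f$. Hence
$r\sim_\ell re\sim_\ell rst\sim_\ell ft\sim_\ell t$, and likewise
$s\sim_\ell qrs\sim_\ell q$. Altogether,
\begin{equation}\label{eq:norm}
s\sim_\ell q\sim_\ell eq,\qquad r\sim_\ell t\sim_\ell te,\qquad
qft\sim_\ell qt\sim_\ell e,\qquad teq\sim_\ell tq\sim_\ell f.
\end{equation}

\smallskip\noindent\textbf{Cutting.}
Consider two nonempty subsets of $N_k\times N_k$, obtained from the ways of
cutting the words $e$ and $f$ in two:
\[
U=\{(\eta_k(ee_1),\eta_k(e_2e))\mid e=e_1e_2\},\qquad
V=\{(\eta_k(qf_1),\eta_k(f_2t))\mid f=f_1f_2\}.
\]
We claim that each element of either set lies below an element of the other, in
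the componentwise order. We use Lemma~\ref{lem:split}(2) and~\eqref{eq:norm}.
\begin{itemize}
\item Let $f=f_1f_2$. As $(qf_1)(f_2t)\sim_\ell e$, we get $e=e_1e_2$ with
$qf_1\preceq_k e_1$ and $f_2t\preceq_k e_2$. Multiplying by $e$ gives
$qf_1\preceq_k ee_1$ and $f_2t\preceq_k e_2e$.
\item Let $e=e_1e_2$. As $(te_1)(e_2q)\sim_\ell f$, we get $f=f_1f_2$ with
$te_1\preceq_k f_1$ and $e_2q\preceq_k f_2$. Multiplying by $q$ and by $t$ gives
$ee_1\preceq_k qf_1$ and $e_2e\preceq_k f_2t$.
\end{itemize}
A maximal element of $U\cup V$ therefore belongs to both sets. This yields
factorizations $e=e_1e_2$ and $f=f_1f_2$ such that
\begin{equation}\label{eq:cut}
ee_1\sim_k qf_1\qquad\text{and}\qquad e_2e\sim_k f_2t.
\end{equation}

\smallskip\noindent\textbf{Conjugating.}
Define
\[
\hat e=e_2ee_1,\quad \hat f=f_2ff_1,\quad \hat q=e_2qf_1,\quad
\hat r=f_2re_1,\quad \hat s=e_2sf_1,\quad \hat t=f_2te_1.
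\]
By~\eqref{eq:norm} and~\eqref{eq:cut}, we have $\hat s\sim_k\hat q\sim_k\hat e$,
$\hat r\sim_k\hat t\sim_k\hat e$ and $\hat f\sim_k(f_2t)(qf_1)\sim_k\hat e$. So
the images of these six words under $\alpha$ form an $\eta_k$-set, hence a
\Cs-set. Moreover, $\alpha(\hat e)$ and $\alpha(\hat f)$ are idempotent, since
$\hat e\hat e=e_2e^3e_1$ and $\hat f\hat f=f_2f^3f_1$. Thus, (c) applies to them.
The words $\hat e\hat q\hat f\hat r\hat e$, $\hat e\hat s\hat f\hat t\hat e$ and
$\hat q\hat f\hat t$ have the same images under $\alpha$ as $e_2(eqfre)e_1$,
$e_2(esfte)e_1$ and $e_2(qft)e_1$. As $e_1e_2=e$, condition (c) reads
\[
\alpha\bigl(e_2\,(eqfre)^\omega(esfte)^\omega\,e_1\bigr)
=\alpha\bigl(e_2\,(eqfre)^\omega\,qft\,(esfte)^\omega\,e_1\bigr).
\]
Multiplying by $\alpha(e_1)$ on the left and by $\alpha(e_2)$ on the right gives
the required equality.\qed

\begin{remark}
Theorem~\ref{thm:two} also holds when \Cs\ is the prevariety \textup{AT} of
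languages in which membership depends only on the set of letters of a word. This
is the form in which~\cite{PZ24} describes level two of the Straubing-Th\'erien
hierarchy. To derive \textup{(b)} from \textup{(c)}, witness an \textup{AT}-swap
for the morphism sending a word to its set of letters. Then $u_e$ and $u_f$ have
the same letters, and these include all letters of the four other words. So
$\{qf,re,es,ft,e,f\}$ is an \textup{AT}-set.
\end{remark}

\section{Conclusion}

Both characterizations of Place and Zeitoun follow from two elementary operations
on words: erasing loops, and carrying a factorization to an equivalent word. The
proof also separates the roles of the equations. Aligning two words moves the
marked positions, and~\eqref{eq:pair} lets us return to the original ones.
Equation~\eqref{eq:swap} then gives the two words the same value in an extremal
context. The argument concerns membership only. To reach dot-depth four through
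Theorem~\ref{thm:two}, one would need a covering algorithm for dot-depth three,
which it does not provide.

\end{document}
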